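\documentclass[12pt,paper=a4,headings=small,parskip=half]{scrartcl}
\setkomafont{sectioning}{\rmfamily\bfseries}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\nr}{Nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\simi}{sim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

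\begin{document}
\title{\large Invariant Vectors for Weak Endoscopic Lifts to GSp(4)\\
by Counting Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"osner has determined the vectors in a weak endoscopic lift to $GSp(4)$
that are fixed by a principal congruence subgroup of squarefree level, as a
representation of the finite quotient group. We give a short proof, which is
the same in every residue characteristic. The cuspidal members of the local
packets are treated directly in the Weil representation: a support condition
and a matrix identity show when the invariants vanish, and fixed point counts
over the residue field identify them otherwise.
\end{abstract}

\section*{Introduction}
Let $F$ be a totally real number field with adele ring $\IA$, and let
$\sigma_1\not\cong\sigma_2$ be cuspidal automorphic representations of
$GL(2,\IA)$ with the same central character. A cuspidal automorphic
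representation $\pi$ of $GSp(4,\IA)$ is a \emph{weak endoscopic lift} of
$\sigma=(\sigma_1,\sigma_2)$ if its spinor $L$-factor equals
$L(\sigma_{1,v},s)L(\sigma_{2,v},s)$ for almost all $v$. At a non-archimedean
place with residue field $\IF_q$, the group $GSp(4,\IF_q)$ acts on the vectors
of $\pi_v$ fixed by the first principal congruence subgroup.
\emph{Which representation is this, in terms of $\sigma_v$?}

The answer is the main theorem of R\"osner's paper \cite[Thm.~3.3]{R13}, where
it is applied to conjectures of Bergstr\"om, Faber and van der Geer
\cite{BFG}. Its substance is a local table, for which that paper refers to
R\"osner's thesis; see \cite{R16}. The non-cuspidal entries are proved in
\cite{R18}. There the packets with $\sigma_{1,v}\cong\sigma_{2,v}$ are handled
by trace identities for the endoscopic character lift
\cite[Cor.~4.20, 4.25]{R16}, and one further family by the paramodular newform
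theory of Roberts and Schmidt \cite{RS}. (Our account of \cite{R16} rests on
its abstract and on \cite{R18}.) General results also bear on the cuspidal
entries. For odd residue characteristic, Pan \cite{Pan1,Pan2} has shown that
theta lifts preserve depth and are compatible in depth zero with theta lifts
over the residue field. Lust \cite{Lust} has matched the depth zero packets of
DeBacker and Reeder with those of Gan and Takeda.

The proof below uses none of these results and does not separate odd from even
$q$. Like \cite{R13}, it starts from the known description of the packets and
from the characters of $GSp(4,\IF_q)$. Section~\ref{sec:prelim} lists the
standard facts that we quote.

In Section~\ref{sec:local} we prove the local table. For the non-generic member
of a packet, the invariants are cut out of a space of functions on
$\IF_{q^2}\times\IF_{q^2}$. Their dimension alone settles both members when
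$\sigma_{1,v}\cong\sigma_{2,v}$. For the generic cuspidal members, the
identity \eqref{eq:matrix} replaces depth preservation, and two fixed point
counts determine the character. One Whittaker integral and a parity argument
finish the proof. In Section~\ref{sec:global} we deduce the global theorem and
correct a slip in the printed form of its second part.

Several ideas are borrowed. Finding a finite Weil representation among the
functions on a lattice is classical, as is the change of model in
Lemma~\ref{lem:vanish}; compare \cite{MVW,Pan2}. So is the construction of the
cuspidal unipotent character from the anisotropic plane; compare \cite{HPS}.
According to \cite{R13}, the dimensions in Lemma~\ref{lem:aniso} were already
computed for the anisotropic theta lift in R\"osner's thesis, and we claim no
novelty for that count. Exactness and Jacquet's lemma are applied to induced
representations as in \cite{R18}.

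\section{Preliminaries}\label{sec:prelim}
Until Section~\ref{sec:global} we work at one non-archimedean place $v$. Let
$\fo\supset\fp$ be the integers of $F_v$ and their maximal ideal, and let
$\nu=|\cdot|$. Put $k=\fo/\fp=\IF_q$ and $E=\IF_{q^2}$, and let $E^1$ be the
kernel of the norm $\nr:E^\times\to k^\times$. A character of $F_v^\times$ is
\emph{tame} if it is trivial on $1+\fp$. Tame characters of order two are
written $\xi_u$ if unramified and $\xi_t$ if ramified; the latter exist only
for odd $q$. We fix a character $\psi$ of $F_v$ that is trivial on $\fp$ but
not on $\fo$.

The group $G=GSp(4,F_v)$ is defined by $gJg^\top=\simi(g)J$. We use the matrices
\[
J=\begin{pmatrix}&I_2\\-I_2&\end{pmatrix},\quad
m(A,\lambda)=\begin{pmatrix}A&\\&\lambda A^{-\top}\end{pmatrix},\quad
n(Y)=\begin{pmatrix}I_2&Y\\&I_2\end{pmatrix}\quad(Y=Y^\top)
\]
and $u(s)=\left(\begin{smallmatrix}1&s\\&1\end{smallmatrix}\right)\in GL(2)$.
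The $n(Y)$ form the unipotent radical $N$ of the Siegel parabolic $P$. Let
$K=GSp(4,\fo)$, let $K(\fp)$ be the kernel of reduction modulo $\fp$, and put
\[
K_1=K(\fp)\cap Sp(4,F_v),\qquad K'(\fp)=m(I_2,\fo^\times)K(\fp).
\]
In $GL(2,\fo)$ we have the principal congruence subgroup $K^{(1)}(\fp)$ and the
Iwahori subgroup $K_0^{(1)}(\fp)$. For a smooth representation $\pi$ of $G$ we
write $\cF(\pi)$ or $\tilde\pi$ for the representation of $GSp(4,k)$ on
$\pi^{K(\fp)}$, and likewise for $GL(2)$ and $GL(1)$. Twists through $\simi$ or
$\det$ are written $\mu\pi$. Normalized induction of
$m(A,\lambda)\mapsto\sigma_0(A)\mu(\lambda)$ from $P$ is denoted
$\sigma_0\rtimes\mu$, and $1\rtimes\sigma_0$ is induced from the Klingen
parabolic, as in \cite{RS}. The same symbols are used over $k$.

We quote the following facts.

\textbf{(A) Induction.} The functor $\cF$ is exact. The Iwasawa decomposition
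gives $\cF(\sigma_0\rtimes\mu)=\tilde\sigma_0\rtimes\tilde\mu$ and
$\cF(1\rtimes\sigma_0)=1\rtimes\tilde\sigma_0$. If $\sigma_0$ is irreducible
and $\tilde\sigma_0\rtimes\tilde\mu\neq0$, then $\cF(L)\neq0$ for every
non-zero subrepresentation $L\subseteq\sigma_0\rtimes\mu$. Indeed, $\cF(L)$
maps onto $\tilde\sigma_0\boxtimes\tilde\mu$ by Frobenius reciprocity and
Jacquet's lemma \cite[2.2]{MP}.

\textbf{(B) Cuspidal representations.} Let $\pi$ be an irreducible cuspidal
representation of $G$ or $GL(2,F_v)$ with $\tilde\pi\neq0$. Then $\tilde\pi$
is irreducible and cuspidal, and $\pi$ is compactly induced from the action of
$F_v^\times K$, respectively $F_v^\times GL(2,\fo)$, on $\tilde\pi$; see
\cite[\S6]{MP} and \cite[Cor.~5.3]{Vig}.

\textbf{(C) The group $GL(2)$}, see \cite[\S\S6, 14, 54, 56]{BH}. The generic
irreducible $\sigma_0$ with $\tilde\sigma_0\neq0$ are the $\mu_1\times\mu_2$
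and $\mu\St$ with tame characters, and the cuspidal $\rho$ as in (B). Their
invariants are $\tilde\mu_1\times\tilde\mu_2$, $\tilde\mu\St$ and
$\tilde\rho=\rho_\Lambda$. Here $\Lambda\neq\Lambda^q$ is a character of
$E^\times$, and $\rho_\Lambda$ is determined by $\{\Lambda,\Lambda^q\}$. On the
torus $E^\times\subset GL(2,k)$, the representation $\rho_\Lambda$ is the sum
of all characters other than $\Lambda,\Lambda^q$ that agree with $\Lambda$ on
$k^\times$.

Let $D$ be the quaternion division algebra over $F_v$, and let $\sigma_0^D$ be
the Jacquet-Langlands transfer of a discrete series representation $\sigma_0$.
It has non-zero vectors fixed by the principal units of $D$ exactly if
$\tilde\sigma_0\neq0$. We have $(\mu\St)^D=\mu\circ\nr$, with $\nr$ the reduced
norm. If $\tilde\rho=\rho_\Lambda$, the units of the maximal order act on
$\rho^D$ through $E^\times$ by $\Lambda\oplus\Lambda^q$.

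\textbf{(D) Whittaker functionals} (Rodier, see \cite[\S1]{CS}). Let $\Psi$ be
the generic character $m(u(s),1)n(Y)\mapsto\psi(s+Y_{22})$, and put
$w_0=m\bigl(\left(\begin{smallmatrix}&1\\-1&\end{smallmatrix}\right),1\bigr)J$.
If $\ell_0$ is a $\psi$-Whittaker functional on $\sigma_0$, then
$\sigma_0\rtimes\mu$ has a $\Psi$-Whittaker functional $\ell$ such that
\[
\ell(f)=\int_N\ell_0(f(w_0n))\Psi(n)^{-1}\,dn
\qquad\text{for $f$ supported in $Pw_0N$.}
\]

\textbf{(E) Characters of $GSp(4,k)$}, see Shinoda \cite{Sh} for odd $q$ and
Enomoto \cite{En} for even $q$. We use Shinoda's names for all $q$. For even
$q$ one has $GSp(4,k)=Sp(4,k)\times k^\times$, and Table~\ref{tab:dic} gives
Enomoto's names for the restrictions to $Sp(4,k)$. The $\theta_i$ are unipotent
and $\theta_5$ is the Steinberg character. The following are decompositions
into irreducibles, in each of which only the first summand is generic:
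\begin{equation}\label{eq:dec}
\begin{aligned}
1\rtimes\St&=\theta_5+\theta_1+\theta_3,&\qquad
1\rtimes\rho_\Lambda&=\chi_8(\Lambda)+\chi_7(\Lambda),\\
\St\rtimes1&=\theta_5+\theta_1+\theta_4,&
\rho_\Lambda\rtimes1&=\chi_6(\Lambda)+\chi_5(\Lambda)
\quad(\Lambda|_{k^\times}=1),\\
\tilde\xi_t\St\rtimes1&=\tau_3+\tau_2.
\end{aligned}
\end{equation}
The Borel-fixed subspaces of $\theta_5,\theta_1,\theta_4$ have dimensions
$1,2,1$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{ccl@{\qquad\qquad}ccl}
\toprule
name&Enomoto&degree&name&Enomoto&degree\\
\midrule
$\theta_1$&$\theta_1$&$q(q+1)^2/2$&$\chi_5$&$\chi_8$&$(q-1)(q^2+1)$\\
$\theta_2$&$\theta_5$&$q(q-1)^2/2$&$\chi_6$&$\chi_{12}$&$q(q-1)(q^2+1)$\\
$\theta_3$&$\theta_2$&$q(q^2+1)/2$&$\chi_7$&$\chi_9$&$(q-1)(q^2+1)$\\
$\theta_4$&$\theta_3$&$q(q^2+1)/2$&$\chi_8$&$\chi_{13}$&$q(q-1)(q^2+1)$\\
$\theta_5$&$\theta_4$&$q^4$&$\tau_2$&---&$q(q^2+1)$\\
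$X_5$&$\chi_4$&$(q-1)^2(q^2+1)$&$\tau_3$&---&$q^2(q^2+1)$\\
\bottomrule
\end{tabular}
\caption{Some irreducible characters of $GSp(4,k)$.\label{tab:dic}}
\end{table}

The irreducible cuspidal characters are the twists of $\theta_2$, a family of
degree $(q^2-1)^2$, and the Deligne-Lusztig characters
$X_5[\Lambda_1,\Lambda_2]=R_T(\vartheta)$. Here
\[
T=\{(\alpha,\beta)\in E^\times\times E^\times\mid\nr\alpha=\nr\beta\},\qquad
\vartheta(\alpha\beta,\alpha\beta^q)=\Lambda_1(\alpha)\Lambda_2(\beta),
\]
and $\Lambda_1,\Lambda_1^q,\Lambda_2,\Lambda_2^q$ are four distinct characters
of $E^\times$ with the same restriction to $k^\times$. That restriction is the
central character, and $X_5[\Lambda_1,\Lambda_2]$ depends only on the set of
these four characters.

Identify $E$ with the row space $k^2$, so that multiplication by $t$ is a
matrix $A_t$, and put $g_t=m(A_t,\nr t)$. For $t\in E\smallsetminus k$ we have
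\begin{equation}\label{eq:values}
\theta_2(g_t)=q-1,\qquad
X_5[\Lambda_1,\Lambda_2](g_t)
=(1-q)(\Lambda_1+\Lambda_1^q+\Lambda_2+\Lambda_2^q)(t).
\end{equation}
The second value can also be read off from
$R_T(\vartheta)\cdot\theta_5=\Ind_T\vartheta$ \cite[7.3]{DL}: the centralizer
of $g_t$ is a unitary similitude group of order $q(q-1)|T|$, one has
$\theta_5(g_t)=-q$, and the class of $g_t$ meets $T$ in $\{t,t^q\}^2$.

\section{The Local Packets}\label{sec:local}
Let $B$ be $\Mat_2(F_v)$ or $D$, with main involution $x\mapsto\bar x$. The
group $H=(B^\times\times B^\times)/\{(z,z^{-1})\mid z\in F_v^\times\}$ acts on
$B$ by $(a,b)x=ax\bar b$, with similitude factor $\lambda(a,b)=\nr(ab)$. Put
$H^1=\ker\lambda$ and $R=\{(g,h)\in G\times H\mid\simi(g)=\lambda(h)\}$. The
Weil representation $\omega$ of $R$ on the Schwartz space of $B^2$ is given by
\begin{equation}\label{eq:weil}
\begin{aligned}
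\omega(m(A,\lambda),h)\phi(x)&=|\lambda^{-1}\det A|^2\,\phi(h^{-1}xA),\\
\omega(n(Y),1)\phi(x)&=
\psi\bigl(Y_{11}\nr x_1+Y_{12}\tr(x_1\bar x_2)+Y_{22}\nr x_2\bigr)\phi(x),\\
\omega(J,1)\phi(x)&=\int_{B^2}\phi(y)\,\psi(\tr(x_1\bar y_1+x_2\bar y_2))\,dy
\end{aligned}
\end{equation}
with the self-dual measure \cite{Ro}. For a representation $\sigma$ of $H$, the
coinvariants $\Theta_B(\sigma)=(\omega\otimes\sigma)_{H^1}$ form a
representation of $R/H^1=G$, the theta lift of $\sigma$.

In this section $\sigma=(\sigma_1,\sigma_2)$ is a pair of generic irreducible
representations of $GL(2,F_v)$ with the same central character, unitary up to
a common twist. We regard it as a representation of $H$ for split $B$.

\begin{Theorem}[Weissauer/Gan-Takeda]\label{thm:packets}
The local $L$-packet of $\sigma$ has a generic member $\Pi_+$. It has one more
member $\Pi_-$ if both $\sigma_i$ are in the discrete series, and no other
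members. Both are symmetric in $\sigma_1,\sigma_2$ and commute with twisting.
\begin{enumerate}
\item[(a)] If $\sigma_1=\mu_1\times\mu_2$, then
$\Pi_+=\mu_1^{-1}\sigma_2\rtimes\mu_1$.
\item[(b)] If both $\sigma_i$ are in the discrete series, then
$\Pi_-=\Theta_D(\sigma^D)$ with $\sigma^D=\sigma_1^D\boxtimes\sigma_2^D$. For
$\sigma_1\cong\sigma_2$ one has $\Pi_+\oplus\Pi_-=1\rtimes\sigma_1$. For
$\sigma_1\not\cong\sigma_2$ the representation $\Pi_-$ is cuspidal.
\item[(c)] If $\sigma_1\not\cong\sigma_2$ are both cuspidal, then
$\Pi_+=\Theta_{\Mat_2}(\sigma)$, and it is cuspidal.
\item[(d)] If $\sigma=(\mu\St,\mu\sigma_0)$ with $\sigma_0$ in the discrete
series, then $\Pi_+$ is the quotient of
$\nu^{-1/2}\sigma_0\rtimes\mu\nu^{1/2}$ by an irreducible non-generic
subrepresentation $L$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The packets are determined in \cite[Thm.~4.5, Lem.~4.27]{We}. For the theta
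lifts, including their irreducibility in (b) and (c), see
\cite[Prop.~2.3, Thms.~8.1, 8.2]{GT}. For the induced representations see
\cite[\S5.1]{GT} and \cite[\S2.2, Table~A.1]{RS}.
\end{proof}

The next statement is \cite[Prop.~2.2]{R13}. Its proof takes up the rest of the
section.

\begin{Prop}\label{prop:local}
If $\tilde\sigma_1=0$ or $\tilde\sigma_2=0$, then $\cF(\Pi_\pm)=0$. Otherwise
$\cF(\Pi_\pm)$ is given by Table~\ref{tab:main}.
\end{Prop}

\begin{table}[ht]
\centering\small
\begin{tabular}{cllll}
\toprule
row&$\sigma_1$&$\sigma_2$&$\cF(\Pi_+)$&$\cF(\Pi_-)$\\
\midrule
1&$\mu_1\times\mu_2$&any&
  $\tilde\mu_1^{-1}\tilde\sigma_2\rtimes\tilde\mu_1$&---\\
2&$\mu\St$&$\mu\St$&$\tilde\mu(\theta_5+\theta_1)$&$\tilde\mu\theta_3$\\
3&$\mu\St$&$\mu\xi_u\St$&$\tilde\mu(\theta_5+\theta_4)$&$\tilde\mu\theta_2$\\
4&$\mu\St$&$\mu\xi_t\St$&$\tilde\mu\tau_3$&$0$\\
5&$\mu\St$&$\mu\rho_2$&$\tilde\mu\chi_6(\Lambda_2)$&$0$\\
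6&$\rho_1$&$\rho_1$&$\chi_8(\Lambda_1)$&$\chi_7(\Lambda_1)$\\
7&$\rho_1$&$\rho_2\not\cong\rho_1$&$X_5[\Lambda_1,\Lambda_2]$&$0$\\
\bottomrule
\end{tabular}
\caption{The $K(\fp)$-invariants. All characters are tame, and $\rho_i$ is
cuspidal with $\tilde\rho_i=\rho_{\Lambda_i}$.\label{tab:main}}
\end{table}

By (C), the rows cover all pairs up to order. In row 7 we have
$\Lambda_2\notin\{\Lambda_1,\Lambda_1^q\}$, because by (B) the representation
$\rho_i$ is determined by $\tilde\rho_i$ and its central character.

\begin{Rem}[Notation of \cite{R13}]
Row 1 has dimension $(q+1)(q^2+1)\dim\tilde\sigma_2$. It combines the three
rows of \cite[Table~3]{R13} with the induced characters $X_1,\chi_4,X_2$
(Enomoto's $\chi_1,\chi_{10},\chi_2$). Define $\omega_\Lambda$ on $E^1$ by
$\omega_\Lambda(t^{q-1})=\Lambda(t)$ whenever $\Lambda|_{k^\times}=1$. Then row
5 is written there as $\chi_6(\omega_{\Lambda_2},\tilde\mu)$. In row 7 one has
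$\vartheta(\alpha,\alpha\zeta)=\Lambda_1(\alpha)\omega_{\Lambda_2/\Lambda_1}(\zeta)$
for $\zeta\in E^1$, which gives the label
$X_5(\Lambda_1,\omega_{\Lambda_2/\Lambda_1})$. For even $q$, the restriction of
$\vartheta$ to $E^1\times E^1$ is
$(\Lambda_1\Lambda_2)^{1/2}\boxtimes(\Lambda_1/\Lambda_2)^{1/2}$, which gives
the parameters $(\tilde k_1,\tilde k_2)$.
\end{Rem}

\subsection{Functions on the Residue Algebra}
Let $\cO\subset B$ be $\Mat_2(\fo)$ or the maximal order of $D$, and let $\fP$
be its radical. Thus $V=\cO/\fP$ is $\Mat_2(k)$ or $E$. The image $H^+$ of
$(1+\fP)\times(1+\fP)$ in $H$ satisfies $\lambda(H^+)=1+\fp$. We view
$\Omega=\IC[V^2]$ as the space of functions on $B^2$ that are supported in
$\cO^2$ and constant on cosets of $\fP^2$.

\begin{Lemma}\label{lem:Omega}
The pairs $(g,h)\in R$ with $g\in K$ and $h\cO=\cO$ preserve $\Omega$. Those
with $g\in K(\fp)$ and $h\in H^+$ act trivially on it. If $B=D$, then
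$\Omega=\omega^{K_1}$.
\end{Lemma}
\begin{proof}
The lattices $\cO$ and $\fP$ are dual under $\psi(\tr(x\bar y))$. So
$\phi\in\Omega$ means that both $\phi$ and $\omega(J,1)\phi$ are supported in
$\cO^2$. In particular $J$ preserves $\Omega$. The first two claims now follow
from \eqref{eq:weil}, since $K$ is generated by $P(\fo)$ and $J$, and $K(\fp)$
is generated by $P\cap K(\fp)$ and $J(N\cap K(\fp))J^{-1}$.

If $\phi$ is fixed by $N\cap K(\fp)$, then $\nr x_1$ and $\nr x_2$ are integral
on its support. For $B=D$ this forces $x\in\cO^2$. For $\phi\in\omega^{K_1}$
the same applies to $\omega(J,1)\phi$.
\end{proof}

\subsection{Invariant Vectors for the Anisotropic Lift}
\begin{Lemma}\label{lem:aniso}
Let both $\sigma_i$ be in the discrete series. Then
Proposition~\ref{prop:local} holds for $\Pi_-$. If $\sigma_1\cong\sigma_2$, it
also holds for $\Pi_+$.
\end{Lemma}
\begin{proof}
Take $B=D$. Since $H^1$ is compact, its coinvariants can be identified with its
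invariants. Lemma~\ref{lem:Omega} and $\lambda(H^+)=1+\fp$ give
\[
\cF(\Pi_-)=\bigl(\Omega\otimes(\sigma^D)^{H^+}\bigr)^{H^1},
\qquad\Omega=\IC[E^2].
\]
By (C) this vanishes unless both $\tilde\sigma_i$ are non-zero, which we now
assume.

The group $H^1$ is generated by the $(c,1)$ with $\nr c=1$ and the conjugations
$(a,\bar a^{-1})$. On $E$ the former give the multiplications by $E^1$.
Conjugation by a unit is trivial on $E$, and conjugation by a prime element is
the Frobenius. So $H^1$ acts on $\Omega$ through the dihedral group $O(E)$ of
order $2(q+1)$. Under $\cO^\times\times\cO^\times$, the representation
$\sigma^D$ is a sum of characters $\Lambda\boxtimes\Lambda'$ of
$E^\times\times E^\times$. Only those fixed by the conjugations with units can
contribute, that is, those with $\Lambda'=\Lambda^q$.

\emph{Rows 4, 5, 7.} There is no such character, so $\cF(\Pi_-)=0$.

\emph{Row 6.} There are two, and conjugation by a prime element exchanges them.
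Hence $\dim\cF(\Pi_-)$ is the multiplicity in $\Omega$ of the non-trivial
character $\Lambda_1^{-1}|_{E^1}$. As $E^1$ acts freely on
$E^2\smallsetminus\{0\}$, this is $(q^4-1)/(q+1)=(q-1)(q^2+1)$.

\emph{Rows 2, 3.} Twist so that $\mu=1$. Then $\cF(\Pi_-)$ consists of the
$E^1$-invariant functions on which the Frobenius acts by $+1$ in row 2 and by
$-1$ in row 3. On $E^2$, each of the $q$ non-trivial rotations has one fixed
point and each of the $q+1$ reflections has $q^2$. So the dimensions are
\[
\frac{q^4+q+(q+1)q^2}{2(q+1)}=\frac{q(q^2+1)}2
\qquad\text{and}\qquad
\frac{q^4+q-(q+1)q^2}{2(q+1)}=\frac{q(q-1)^2}2.
\]

Whenever $\sigma_1\cong\sigma_2$, we have
$\cF(\Pi_+)\oplus\cF(\Pi_-)=1\rtimes\tilde\sigma_1$. This gives the vanishing
statement for $\Pi_+$. In rows 2 and 6, the dimension of $\cF(\Pi_-)$ is that
of the unique smallest summand in \eqref{eq:dec}, so both entries follow.

In row 3, $\cF(\Pi_-)$ is irreducible and cuspidal by (B). By its dimension it
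equals $\eta\theta_2$ for a character $\eta$ of $k^\times$. Let
$t\in E\smallsetminus k$. By \eqref{eq:weil}, the trace of $g_t$ is
\[
\frac1{2(q+1)}\sum_{\nr\alpha=\nr t}
\Bigl(\#\{x\in E^2\mid\alpha x=xA_t\}-\#\{x\in E^2\mid\alpha x^q=xA_t\}\Bigr).
\]
The eigenvalues of $A_t$ are $t$ and $t^q$, so the first count is $q^2$ for
these two values of $\alpha$ and $1$ otherwise. The second equation implies
$xA_t^2=t^{q+1}x$, hence $x=0$. The trace is therefore $q-1$, and
\eqref{eq:values} gives $\eta(\nr t)=1$. Each fibre of the norm has $q+1\geq3$
elements, of which at most two lie in $k$. Thus $\eta=1$.
\end{proof}

\subsection{Invariant Vectors for the Isotropic Lift}
In this subsection $B=\Mat_2(F_v)$, and $\sigma_1\not\cong\sigma_2$ are
cuspidal.

\begin{Lemma}\label{lem:vanish}
If $\cF(\Pi_+)\neq0$, then $\tilde\sigma_1\neq0$ and $\tilde\sigma_2\neq0$.
\end{Lemma}
\begin{proof}
By symmetry it suffices to treat $\sigma_1$. We first change the model. Let
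$y_j,z_j$ be the columns of $x_j$. The Fourier transform in $z_1,z_2$ with
kernel $\psi(\sum_j\det(y_j',z_j))$ realizes $\omega$ on Schwartz functions of
$w=(y_1,y_2,y_1',y_2')\in\Mat_{2\times4}(F_v)$. Let $Q(w)=\sum_j\det(y_j,y_j')$
be the symplectic product of the two rows of $w$. Then \eqref{eq:weil} becomes
\[
\omega(g,(a,1))\phi(w)=\phi(a^{-1}wg),\qquad
\omega(1,(1,u(s)))\phi(w)=\psi(sQ(w))\phi(w).
\]

A non-zero $K(\fp)$-invariant linear form on $\Pi_+=(\omega\otimes\sigma)_{H^1}$
gives a non-zero map $\omega\to\sigma_1^\vee\otimes\sigma_2^\vee$, which is
equivariant for all $(g,h)\in R$ with $g\in K(\fp)$. (Its values are smooth
because $F_v^\times SL(2,F_v)$ is open in $GL(2,F_v)$.) Evaluate the Kirillov
model of $\sigma_2^\vee$ at a suitable $c\in F_v^\times$. This gives a non-zero
map $\Phi:\omega\to\sigma_1^\vee$ with
\[
\Phi\circ\omega(g,(a,1))=\sigma_1^\vee(a)\circ\Phi\quad(g\in K(\fp)),\qquad
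\Phi\circ\omega(1,(1,u(s)))=\psi(sc)\Phi.
\]
Averaging over $s$ shows that $\Phi(\phi)$ depends only on the restriction of
$\phi$ to the quadric $Q=c$. The group $Sp(4,F_v)$ is transitive on this
quadric, so the $K_1$-orbits in it are compact and open. As $\Phi$ is
$K_1$-invariant, it maps the characteristic function of some orbit $wK_1$ to a
vector $e\neq0$. If $aw=wg$ with $g\in K(\fp)$, then $\det a=\simi(g)$ and
$a(wK_1)g^{-1}=wK_1$, so $a$ fixes $e$. We show that all $a$ in a conjugate of
$K^{(1)}(\fp)$ have this property.

Choose a basis of the lattice of integral vectors in the row space of $w$. It
reduces to a basis of a plane in $k^4$. Every plane has a Lagrangian
complement, and an element of $Sp(4,\fo)$ moves this complement to the span of
the last two coordinate vectors. The left $2\times2$ block of the basis is then
invertible over $\fo$. Hence
\[
w=\gamma\,(I_2\;\;C)\,\kappa\qquad\text{with }\gamma\in GL(2,F_v),\
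C\in\Mat_2(\fo),\ \kappa\in Sp(4,\fo).
\]
For $a\in K^{(1)}(\fp)$ and $\lambda=\det a$ we have
\begin{equation}\label{eq:matrix}
a\,(I_2\;\;C)=(I_2\;\;C)\,g,\qquad
g=\begin{pmatrix}a&aC-\lambda Ca^{-\top}\\0&\lambda a^{-\top}\end{pmatrix}
\equiv I_4\bmod\fp.
\end{equation}
Since $a(C-C^\top)a^\top=\lambda(C-C^\top)$, the matrix $aCa^\top-\lambda C$ is
symmetric. Therefore $g\in K(\fp)$, and
$\gamma a\gamma^{-1}w=w\kappa^{-1}g\kappa$. So $\gamma K^{(1)}(\fp)\gamma^{-1}$
fixes $e\in\sigma_1^\vee$, which implies $\tilde\sigma_1\neq0$.
\end{proof}

\begin{Lemma}\label{lem:X5}
If $\tilde\sigma_i=\rho_{\Lambda_i}$ for $i=1,2$, then
$\cF(\Pi_+)=X_5[\Lambda_1,\Lambda_2]$.
\end{Lemma}
\begin{proof}
Let $H_0$ be the image of $GL(2,\fo)^2$ in $H$, and let
$\tilde H=H_0/H^+=GL(2,k)^2/k^\times$. The kernel $\tilde H^1$ of $\lambda$ on
$\tilde H$ has order $q^2(q^2-1)^2$. Put
\[
\tilde\sigma=\rho_{\Lambda_1}\boxtimes\rho_{\Lambda_2},\qquad
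W=(\Omega\otimes\tilde\sigma)^{\tilde H^1}.
\]
By (B) and Mackey's formula, $\cInd_{H^1\cap H_0}^{H^1}\tilde\sigma$ is a
direct summand of $\sigma|_{H^1}$. Hence
$(\omega\otimes\tilde\sigma)^{H^1\cap H_0}$ injects into
$(\omega\otimes\sigma)_{H^1}=\Pi_+$. By Lemma~\ref{lem:Omega}, this makes $W$ a
subrepresentation of $\cF(\Pi_+)$. For $t\in E^\times$, \eqref{eq:weil} gives
\begin{equation}\label{eq:trace}
\tr(g_t\mid W)=\frac1{|\tilde H^1|}
\sum_{h\in\tilde H,\ \lambda(h)=\nr t}\tr\tilde\sigma(h)\cdot
\#\{x\in V^2\mid hx=xA_t\}.
\end{equation}

\emph{The dimension.} Let $f(h)$ be the number of fixed points of
$h=(a,b)\in\tilde H^1$ on $V$. These are the $x$ with $ax=x\bar b^{-1}$. The
matrices $a$ and $\bar b^{-1}$ have equal determinants, so either they have no
common eigenvalue or they have the same characteristic polynomial. Accordingly
$f(h)$ is $1$ or $q^2$, except that $f(1)=q^4$. With $\mathrm{reg}$ the regular
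character of $\tilde H^1$, this says
\[
(f-1)(f-q^2)=(q^2+1)\,\mathrm{reg}.
\]
No stabilizer of a point $x\in V$ has a non-zero fixed vector in
$\tilde\sigma$. For singular $x$, the stabilizer contains the unipotent radical
of a Borel subgroup of the first factor, and $\rho_{\Lambda_1}$ is cuspidal.
For invertible $x$, it consists of the $(a,x^{-1}ax/\det a)$, and its fixed
space is $\mathrm{Hom}_{GL(2,k)}(\rho_{\Lambda_2},\rho_{\Lambda_1})=0$. So
$\tr\tilde\sigma$ is orthogonal to $f$ and to $1$. For $t=1$ the count in
\eqref{eq:trace} is $f(h)^2$, and we obtain
\[
\dim W=(q^2+1)\dim\tilde\sigma=(q^2+1)(q-1)^2.
\]
In particular $W\neq0$. By (B), $\cF(\Pi_+)=W$ is irreducible and cuspidal. By
(E), it is $X_5[\Lambda_1',\Lambda_2']$ for some $\Lambda_1',\Lambda_2'$.

\emph{The parameters.} Let $t\in E\smallsetminus k$, and identify
$V^2=V\otimes_kE=\Mat_2(E)$. The equation in \eqref{eq:trace} becomes
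$ax\bar b=tx$. We fix $x$ and sum over $h$. Determinants show that $x$ must be
singular, since $\nr t\neq t^2$. Suppose that $x=0$, or that the column space
or the row space of $x$ is defined over $k$. Then the unipotent radical of a
Borel subgroup of one factor fixes $x$, and the sum over $h$ vanishes by
cuspidality.

There remain $(q^2-q)^2(q^2-1)$ matrices $x=yz$, where the entries of the
column $y$, and those of the row $z$, form a $k$-basis of $E$. For these the
equation means
\[
ay=\alpha y,\qquad z\bar b=\beta z,\qquad\alpha\beta=t.
\]
Each such $(\alpha,\beta)$ determines one pair $(a,b)$, and $a,b$ are conjugate
to $A_\alpha,A_\beta$. Each $h$ is represented by $q-1$ pairs. Therefore
\[
\tr(g_t\mid W)=\frac1{q+1}\sum_{\alpha\beta=t}
\tr\rho_{\Lambda_1}(A_\alpha)\,\tr\rho_{\Lambda_2}(A_\beta)
=(q-1)\sum_\Lambda\Lambda(t),
\]
where $\Lambda$ runs over the characters of $E^\times$ that occur in both
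$\rho_{\Lambda_i}$. By (C), these are the extensions of $\Lambda_1|_{k^\times}$
other than $\Lambda_1,\Lambda_1^q,\Lambda_2,\Lambda_2^q$. The sum of all
extensions vanishes at $t$. Comparison with \eqref{eq:values} gives
\[
\Lambda_1+\Lambda_1^q+\Lambda_2+\Lambda_2^q
=\Lambda_1'+(\Lambda_1')^q+\Lambda_2'+(\Lambda_2')^q
\]
on $E\smallsetminus k$. This also holds on $k^\times$, because $W$ has central
character $\Lambda_1|_{k^\times}$. By linear independence, the two sets of four
characters coincide.
\end{proof}

\subsection{Invariant Vectors for the Remaining Members}
\begin{Lemma}\label{lem:St}
Let $\sigma=(\mu\St,\mu\sigma_0)$ with $\sigma_0\not\cong\St$ in the discrete
series. Then Proposition~\ref{prop:local} holds for $\Pi_+$.
\end{Lemma}
\begin{proof}
Theorem~\ref{thm:packets}(d) gives
$\cF(L)\oplus\cF(\Pi_+)=\tilde\sigma_0\rtimes\tilde\mu$. This proves the
vanishing statement. So assume that $\tilde\sigma_0\neq0$ and, after a tame
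twist, that $\mu=1$. Then $\cF(L)\neq0$ by (A).

Choose $e\neq0$ in $\tilde\sigma_0$ with $u(s)e=\psi(s)e$ for $s\in\fo$. Its
Kirillov function is supported in $1+\fp$ and is constant there, so
$\ell_0(e)\neq0$ for the Whittaker functional $\ell_0$. Let
$f\in\tilde\sigma_0\rtimes1$ be the function with support $P(k)w_0N(k)$ and
$f(w_0n)=\Psi(n)e$. As a $K(\fp)$-fixed vector of
$\nu^{-1/2}\sigma_0\rtimes\nu^{1/2}$, it has support $Pw_0N(\fo)$. So (D) gives
$\ell(f)=\mathrm{vol}(N(\fo))\ell_0(e)\neq0$. Since $L$ is not generic, $\ell$
factors through $\Pi_+$. It restricts to a non-zero Whittaker functional of the
finite group on $\cF(\Pi_+)$.

Thus $\cF(\Pi_+)$ is a proper summand of $\tilde\sigma_0\rtimes1$ that contains
the generic constituent. By \eqref{eq:dec} this settles rows 4 and 5. In row 3
it leaves $\theta_5$, $\theta_5+\theta_4$ and $\theta_5+\theta_1$, for which
the Iwahori-fixed space of $\Pi_+$ has dimension $1$, $2$ and $3$. By symmetry
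in $\sigma_1,\sigma_2$, there is an isomorphism $\Pi_+\cong\xi_u\Pi_+$. It
anticommutes with the Atkin-Lehner element, which normalizes the Iwahori
subgroup and whose similitude factor generates $\fp$. So two invertible
operators on the Iwahori-fixed space anticommute. Taking determinants, we see
that its dimension is even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
If $\sigma_1=\mu_1\times\mu_2$, apply (A) to Theorem~\ref{thm:packets}(a). The
result is non-zero exactly if $\mu_1$ is tame and $\tilde\sigma_2\neq0$. In
that case $\mu_2$ is tame too, by the central characters, and we obtain row 1.
By symmetry, only pairs of discrete series representations remain. For these,
Lemma~\ref{lem:aniso} treats $\Pi_-$, and also $\Pi_+$ if
$\sigma_1\cong\sigma_2$. For $\sigma_1\not\cong\sigma_2$, the member $\Pi_+$ is
treated by Lemmas~\ref{lem:vanish} and~\ref{lem:X5} if both are cuspidal, and
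by Lemma~\ref{lem:St} otherwise.
\end{proof}

\begin{Corollary}\label{cor:local}
Let $\pi_v$ belong to the local $L$-packet of $\sigma$.
\begin{enumerate}
\item[(a)] The space $\pi_v^K$ has dimension one if both $\sigma_i$ are
spherical, and is zero otherwise.
\item[(b)] If both $\sigma_i$ have non-zero $K_0^{(1)}(\fp)$-invariants, then
$\pi_v^{K(\fp)}\neq0$.
\item[(c)] If $\pi_v^{K(\fp)}\neq0$, then $\pi_v^{K'(\fp)}\neq0$.
\end{enumerate}
\end{Corollary}
\begin{proof}
(a) In Table~\ref{tab:main} only row 1 can contain the trivial representation,
and Frobenius reciprocity gives its multiplicity.

(b) Each $\sigma_i$ is spherical or an unramified twist of $\St$, so we are in
rows 1 to 3.

(c) No non-zero entry of the table is trivial on $Sp(4,k)$, and this group is
generated by the conjugates of $N(k)$. So $N(k)$ acts on some non-zero
$e\in\tilde\pi_v$ by a non-trivial character. The group $m(I_2,k^\times)$
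permutes these characters freely. Hence $\sum_{\lambda\in k^\times}m(I_2,\lambda)e$
is non-zero, and it is fixed by $K'(\fp)$.
\end{proof}

\section{The Global Packets}\label{sec:global}
We return to cuspidal automorphic irreducible representations
$\sigma_1\not\cong\sigma_2$ of $GL(2,\IA)$ with the same central character. As
in \cite{R13}, the passage from local to global rests on the following result.

\begin{Theorem}[Weissauer]\label{thm:We}
If $\pi$ is a weak endoscopic lift of $\sigma=(\sigma_1,\sigma_2)$, then every
local component $\pi_v$ belongs to the local $L$-packet of $\sigma_v$.
\end{Theorem}
\begin{proof}
This is contained in \cite[Lem.~5.2, Thm.~5.2]{We}.
\end{proof}

Put $\hat\fo=\prod_{v<\infty}\fo_v$. For a finite set $S$ of non-archimedean
places let
\[
K(S)=\prod_{v\in S}K(\fp_v)\times\prod_{v\notin S,\ v<\infty}GSp(4,\fo_v).
\]
Define $K'(S)\subseteq GSp(4,\hat\fo)$ and
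$K^{(1)}(S),K_0^{(1)}(S)\subseteq GL(2,\hat\fo)$ from the corresponding local
groups in the same way.

\begin{Theorem}[R\"osner]\label{thm:main}
Let $\pi=\pi_\infty\otimes\pi_\fin$ be a weak endoscopic lift of $\sigma$. Let
$S_1,S_2$ be finite sets of non-archimedean places, and put $S=S_1\cup S_2$.
\begin{enumerate}
\item[(i)] If $\sigma_{i,\fin}^{K^{(1)}(S_i)}\neq0$ for $i=1,2$, then
\[
\pi_\fin^{K(S)}\cong\bigotimes_{v\in S}\cF(\pi_v)
\]
as a representation of $GSp(4,\hat\fo)$, with factors given by
Table~\ref{tab:main}. If moreover $\sigma_{i,\fin}^{K_0^{(1)}(S_i)}\neq0$ for
$i=1,2$, then $\pi_\fin^{K'(S)}\neq0$.
\item[(ii)] If $\sigma_{i,\fin}^{K^{(1)}(S)}=0$ for $i=1$ or $i=2$, then
$\pi_\fin^{K(S)}=0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Each space of invariants is the tensor product of the local ones, and
Theorem~\ref{thm:We} lets us apply Section~\ref{sec:local} to every factor.

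In (i), both $\sigma_{i,v}$ are spherical for $v\notin S$, so these factors are
one-dimensional by Corollary~\ref{cor:local}(a). For $v\in S$ both
$\tilde\sigma_{i,v}$ are non-zero, and Proposition~\ref{prop:local} gives the
factor. The claim about $K'(S)$ follows from Corollary~\ref{cor:local}(b) and
(c).

In (ii), either $\sigma_{i,v}$ is not spherical for some $v\notin S$, or
$\tilde\sigma_{i,v}=0$ for some $v\in S$. The factor at $v$ is then zero by
Corollary~\ref{cor:local}(a) or Proposition~\ref{prop:local}.
\end{proof}

\begin{Rem}
In \cite[Thm.~3.3(ii)]{R13} the hypothesis is printed with $S_i$ in place of
$S$. For an arbitrary decomposition $S=S_1\cup S_2$, that version contradicts
(i). For example, let $\sigma_1,\sigma_2$ come from newforms of levels $2$ and
$1$ over $\IQ$, and let $S=\{2\}$. Then $\pi_\fin^{K(S)}\neq0$ by (i), although
$\sigma_{1,\fin}^{K^{(1)}(S_1)}=0$ for $S_1=\emptyset$, $S_2=S$. The hypothesis
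of (ii) above is exactly the negation of that of (i) for $S_1=S_2=S$. So
Theorem~\ref{thm:main} determines $\pi_\fin^{K(S)}$ for every $\sigma$ and
every $S$.
\end{Rem}

\end{document}
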